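\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ee}{EE}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Minimax Regret of Energy Efficiency Maximization in Dynamic MIMO--OFDM Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a MIMO--OFDM transmitter can learn an energy-efficient power profile when its channels vary arbitrarily over time. Mertikopoulos and Belmega bounded the regret after $T$ frames by $O(T^{1/2})$. We show that the optimal rate is $\Theta(T^{1/3})$ whenever the transmitter has more than one antenna or subcarrier and its power budget exceeds an explicit critical level. In every other nontrivial case, it is $\Theta(\log T)$. A single deterministic policy attains these rates, without knowing the horizon and without storing past channels. We also identify the coefficient of $T^{1/3}$, up to a universal factor as long as the power budget is at least the circuit power. Finally, under gradient noise of variance $\sigma^2$, the cube-root rate becomes $T^{1/3}+\sigma T^{1/2}$ up to logarithmic factors.
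\end{abstract}

\section{Introduction}

Wireless devices must deliver ever more data on a limited battery, so the number of bits sent per Joule is a central design criterion. Multiple antennas (MIMO) and multiple subcarriers (OFDM) improve this figure by letting the transmitter direct its power to where it is most useful. However, fading, mobility and interference can change the best allocation from one frame to the next, often with no reliable statistical model.

For a known channel, energy efficiency (EE) maximization is a fractional program that can be solved by classical methods \cite{CC,Din,ICJF}. Mertikopoulos and Belmega \cite{MB} posed the online version, where the channels are arbitrary and performance is measured by the \emph{regret} against the best fixed profile in hindsight. They made the objective concave with the Charnes--Cooper transformation \cite{CC} and applied online gradient ascent (OGA) \cite{Zin}. This gives regret $O(T^{1/2})$, even with noisy gradients, and $O(\log T)$ under a strong concavity hypothesis. Later work developed matrix exponential learning for this objective \cite{MBNS}; see also the surveys \cite{BMNS,BMN}. Heavier noise tails are now covered by general results \cite{Liu}. To our knowledge, $O(T^{1/2})$ has remained the best guarantee for arbitrary bounded channels, and no lower bound was known for this problem.

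Faster rates are known for objectives with enough curvature. Exp-concave losses admit logarithmic regret \cite{HAK,vEK}, and varying degrees of strong convexity yield intermediate rates \cite{BHR}. For the related logarithmic loss over density matrices, see \cite{ZAK,LT}. These results do not settle the question here, because the transformed EE objective can be affine and nonconstant along a segment.

\subsection*{Summary of results and paper outline}

We find the order of the minimax regret for all values of the system parameters. With $K$ subcarriers, $M$ transmit antennas, power budget $P$, and the critical power $P_*$ of \eqref{eq:crit}, it is as follows:
\begin{center}
\begin{tabular}{c|cc}
 & $P\le P_*$ & $P>P_*$\\ \hline
$KM=1$ & $0$ & $\Theta(\log T)$\\
$KM\ge2$ & $\Theta(\log T)$ & $\Theta(T^{1/3})$
\end{tabular}
\end{center}
The upper bound rests on one observation. A single frame may have no curvature in the direction of total power, but the optimality conditions of the \emph{cumulative} problem force such curvature, in an amount that grows quadratically with the efficiency collected so far. The lower bound combines frequent weak channels with rare strong ones on different transmit dimensions.

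Section~\ref{sec:model} presents the model. Section~\ref{sec:learning} gives the policy and its guarantee (Theorem~\ref{thm:upper}), the matching lower bounds (Theorem~\ref{thm:minimax}), and the extension to noisy feedback (Theorem~\ref{thm:noise}). All proofs are in the appendix.

\section{System Model and Problem Formulation}
\label{sec:model}

We use the model of \cite{MB}. A link has $K$ subcarriers, $M$ transmit antennas and $N$ receive antennas, and we write
\[
m=\min\{M,N\},\qquad r=Km .
\]
At frame $n=1,2,\dots$, the transmitter picks a covariance profile $Q_n$ from
\[
\cQ=\{Q\succeq0:\ Q\text{ is block-diagonal with $K$ blocks of size $M\times M$},\ \tr Q\le P\}.
\]
It then observes the effective channel $H_n=\diag(H_{n,1},\dots,H_{n,K})$, where $H_{n,k}\in\mathbb C^{N\times M}$ includes the effect of noise and interference. The rate, consumed power and energy efficiency of a profile $Q$ are
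\[
R_n(Q)=\log\det(I+H_nQH_n^\dagger),\qquad z(Q)=P_c+\tr Q,\qquad \ee_n(Q)=\frac{R_n(Q)}{z(Q)},
\]
where $P_c>0$ is the circuit power. As in \cite{MB}, the channels are only assumed bounded. For a fixed $g>0$, we call them \emph{admissible} if $\|H_n\|_2^2\le g$ for all $n$.

Here $\|\cdot\|_2$ is the spectral norm, and $\|\cdot\|$ will be the Frobenius norm. The block-diagonal Hermitian matrices form a real Euclidean space of dimension $KM^2$ under $\ip XY=\tr(XY)$. Logarithms are natural, and constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ may depend on $K,M,N,g,P,P_c$.

The regret and the minimax regret are
\[
\reg(T)=\max_{Q\in\cQ}\sum_{n=1}^T[\ee_n(Q)-\ee_n(Q_n)],
\qquad
\reg^*(T)=\inf_{\text{policies}}\ \sup_{H_1,\dots,H_T}\ex[\reg(T)].
\]
The infimum is over all causal, possibly randomized policies, and the supremum is over admissible channels.

\section{Online Learning}
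\label{sec:learning}

It is tempting to apply a Newton-type method directly to the concave reformulation of \cite{MB}, whose variable is proportional to $Q/z(Q)$. However, power added in the kernel of $H_n$ leaves $R_n$ unchanged, and $1/z(Q)$ is affine in the new variable. The objective then has a slope but no curvature along this direction, so it is not exp-concave. We will therefore treat total power separately.

\subsection{The critical power and a quadratic model}

Define the \emph{critical power} $P_*>0$ by
\begin{equation}\label{eq:crit}
\int_0^{P_*}\log(1+gs)\,ds=P_c .
\end{equation}
This is the most energy-efficient power for a scalar channel of gain $g$. Let $P_0=\min\{P_*,P\}$ and $\cQ_0=\{Q\in\cQ:\tr Q\ge P_0\}$, and set
\begin{equation}\label{eq:Gamma}
\delta=\frac{P-P_0}{P_c+P},\qquad
F=\frac r{P_c}\log\Big(1+\frac{gP_c}r\Big),\qquad
\Gamma=\Big(\frac{r\,\delta^2F^2}{P_c+P_0}\Big)^{1/3}.
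\end{equation}
Thus $\Gamma>0$ exactly when $P>P_*$.

\begin{lemma}\label{lem:floor}
We have $0\le\ee_n\le F\le g$ on $\cQ$. For each $Q\in\cQ$, some $Q'\in\cQ_0$ is at least as energy-efficient as $Q$ on every admissible channel.
\end{lemma}

After frame $n$, the transmitter can compute
\[
f_n=\ee_n(Q_n),\qquad A_n=\nabla R_n(Q_n)=H_n^\dagger(I+H_nQ_nH_n^\dagger)^{-1}H_n ,
\]
and $0\preceq A_n\preceq gI$. Let $A_{n,k}$ be $A_n$ with all blocks but the $k$-th set to zero, and define
\[
s_n(Q)=\ip{A_n-f_nI}{Q-Q_n}-\frac12\sum_{k=1}^K\beta_{n,k}\ip{A_{n,k}}{Q-Q_n}^2,
\qquad \beta_{n,k}=\frac1{m+2P\|A_{n,k}\|_2}.
\]

\begin{lemma}\label{lem:model}
For all $Q,Q_n\in\cQ$, we have $\beta_{n,k}|\ip{A_{n,k}}{Q-Q_n}|\le1/2$ and $z(Q)[\ee_n(Q)-f_n]\le s_n(Q)$.
\end{lemma}

\subsection{Learning with perfect channel state information}

To describe the policy, choose the unit of power so that $P_c+P_0=1$. Let $Q_1=P_0I/(KM)$ and $h(z)=(\sqrt z-1)^2$, and put
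\[
S_n(Q)=-\frac{\|Q-Q_1\|^2}{2P^2}+\sum_{i=1}^ns_i(Q),\qquad
J_n(Q;\mu)=\frac{S_n(Q)-\mu\,h(z(Q))}{z(Q)} .
\]
Starting from $\mu_1=0$, the \emph{follow the fractional leader} policy transmits with $Q_n$, observes $H_n$, and updates
\begin{equation}\label{eq:FFL}\tag{FFL}
\begin{aligned}
e_n&=\max_{Q\in\cQ_0}J_n(Q;\mu_n)-J_{n-1}(Q_n;\mu_n),\\
\mu_{n+1}&=\mu_n+e_n/\delta^2\qquad(\mu_{n+1}=0\text{ if }\delta=0),\\
Q_{n+1}&\in\argmax_{Q\in\cQ_0}J_n(Q;\mu_{n+1}).
\end{aligned}
\end{equation}
Three ingredients are borrowed. Following the leader of quadratic models is due to Hazan, Agarwal and Kale \cite{HAK}. Tuning a penalty by the accumulated gaps $e_n$ is the device of AdaHedge and AdaFTRL \cite{dR,OP}. The square-root penalty is a scalar form of the one underlying \cite{AB}. Our main guarantee is the following.

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ such that, for all admissible channels and all $T\ge1$, the policy \eqref{eq:FFL} satisfies
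\begin{equation}\label{eq:upper}
\reg(T)\le20\,\Gamma\,T^{1/3}+C\,\frac{KM^2(m+gP)}{P_c+P_0}\,\log\big((2+gP)T\big).
\end{equation}
If $P\le P_*$ or $KM=1$, then $\reg(T)=O(\log T)$.
\end{theorem}

\paragraph{Implementation}
The policy uses the same feedback as Algorithm~1 of \cite{MB}. The quadratic $S_n$ is stored in $O(KM^4)$ numbers. Each frame requires two maximizations of a concave function divided by a positive affine one, and these reduce to convex programs whose size does not depend on $n$. A step is thus more expensive than a step of OGA.

\paragraph{Unknown channel bounds}
The policy depends on $g$ only through $P_0$, and the proof of \eqref{eq:upper} works for any $P_0\in[0,\min\{P_*,P\}]$. Taking $P_0=0$ gives $O(T^{1/3})$ regret with no knowledge of $g$.

\paragraph{The leading coefficient}
If $gP_c\ge1$ and $P\ge4P_c$, then $P_*\le(e-1)P_c$, so $\Gamma$ is within universal factors of $(r/P_c)\log^{2/3}(1+gP_c/r)$. The second term of \eqref{eq:upper} is linear in $g$, however, and may dominate over short horizons.

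\paragraph{Logarithmic regret under fair channel conditions}
The strong concavity hypothesis of \cite[Prop.~1]{MB} forces every $H_n$ to stay away from zero, and it never holds if $N<M$. It is enough that the total gain does not vanish on average, and the policy needs no retuning.

\begin{proposition}\label{prop:fair}
Suppose that $\sum_{i\le n}\|H_i\|^2\ge a(n-n_0)$ for some $a>0$, $n_0\ge0$ and all $n$. Then \eqref{eq:FFL} has $\reg(T)=O(\log T)$, with a constant that also depends on $a$ and $n_0$.
\end{proposition}

\subsection{Fundamental limits}

The next result shows that no policy improves on the rates of Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:minimax}
\leavevmode
\begin{enumerate}
\item If $KM\ge2$ and $P>P_*$, then
\[
c\,\Gamma\le\liminf_{T\to\infty}\frac{\reg^*(T)}{T^{1/3}}\le\limsup_{T\to\infty}\frac{\reg^*(T)}{T^{1/3}}\le20\,\Gamma,
\]
where $c>0$ depends only on $\min\{1,P/P_c\}$. In particular, $c$ is universal for $P\ge P_c$.
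\item If $KM\ge2$ and $P\le P_*$, or if $KM=1$ and $P>P_*$, then $\reg^*(T)=\Theta(\log T)$.
\item If $KM=1$ and $P\le P_*$, then $\reg^*(T)=0$.
\end{enumerate}
\end{theorem}

The exponent $1/3$ has a simple explanation. Suppose that one subcarrier is usually available with a small gain $\varepsilon$, and another is strong in a fraction of order $\varepsilon$ of the frames. The two can be balanced so that the value of powering the weak subcarrier is decided by a random fluctuation of size $\sqrt{\varepsilon T}$. The concavity of its rate costs only $\varepsilon^2T$. These quantities meet at $\varepsilon=T^{-1/3}$.

\subsection{Learning under uncertainty}

In this subsection, power is measured in units of $P$, so $P=1$. Following \cite{MB}, the transmitter now sees only a block-diagonal Hermitian estimate $\hat V_n$ of the gradient of the transformed objective,
\[
V_n=\frac1{P_c+1}\Big[A_n+\frac{\ip{A_n}{Q_n}-R_n(Q_n)}{P_c}\,I\Big].
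\]
With $\mathcal F_n$ denoting the history up to and including $Q_n$ and $H_n$, we assume that
\begin{equation}\label{eq:noise}\tag{H}
\ex[\hat V_n\mid\mathcal F_n]=V_n,\qquad \ex\|\hat V_n-V_n\|^2\le\sigma^2 .
\end{equation}

The quadratic model is no longer observable. We recover the missing curvature by \emph{tilting} the gradient according to the current power. For $\eta\in(0,1]$, set
\[
\hat G_n=(P_c+1)\,e^{\eta\tr Q_n}\Big[\hat V_n-\frac{\ip{\hat V_n}{Q_n}}{z(Q_n)}\,I\Big].
\]
We feed these matrices to the online Newton step of \cite{HAK}, starting from $Q_1=0$:
\begin{equation}\label{eq:TNS}\tag{TNS}
Q_{n+1}=\argmax_{Q\in\cQ}\Big\{\ip{\hat G_n}Q-\tfrac12|Q-Q_n|_n^2\Big\},\qquad
|X|_n^2=\frac{\|X\|^2}\eta+\kappa\eta\sum_{i\le n}\ip{\hat G_i}X^2 .
\end{equation}
Here $\kappa=\frac1{32}\min\{\beta,1/F\}$ and $\beta=[2K(m+2g)]^{-1}$.

\begin{theorem}\label{thm:noise}
Let $T\ge2$, $0<\sigma\le1$ and $L=\log(2/\sigma)$. Under \eqref{eq:noise}, the policy \eqref{eq:TNS} with $\eta=\min\{(T^{-1}\log T)^{1/3},\sigma^{-1}\sqrt{L/T}\}$ satisfies
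\[
\ex[\reg(T)]=O\big(T^{1/3}\log^{2/3}T+\sigma\sqrt{TL}\big).
\]
Conversely, if $KM\ge2$ and $P>P_*$, every policy has worst-case expected regret $\Omega(T^{1/3}+\sigma\sqrt T)$ under \eqref{eq:noise}. The implied constants do not depend on $\sigma$.
\end{theorem}

In this regime, the $T^{1/2}$ rate obtained from \cite[Thm.~2]{MB} is therefore optimal at a fixed noise level, but its optimal coefficient vanishes with the noise.

\section{Conclusions and Perspectives}

Online energy efficiency maximization lies strictly between exp-concave and general concave optimization. Its minimax regret has order $T^{1/3}$, except for scalar transmitters and for budgets at or below the critical power. Several finer questions remain open. We have not determined the sharp dependence on $P/P_c$ when this ratio is small, nor the coefficient in the logarithmic regimes. The two bounds of Theorem~\ref{thm:noise} also differ by logarithmic factors.

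\appendix[Technical Proofs]

We use the log-determinant inequality of \cite{HAK}: if $B_n=bI+\sum_{i\le n}a_ia_i^\top$ with $b>0$ and $a_i\in\mathbb R^d$, then
\begin{equation}\label{eq:potential}
\sum_{n=1}^Ta_n^\top B_n^{-1}a_n\le d\log\Big(1+\frac1{db}\sum_{n=1}^T\|a_n\|^2\Big).
\end{equation}
Indeed, the $n$-th term equals $1-\det B_{n-1}/\det B_n\le\log(\det B_n/\det B_{n-1})$, and $\det B_T\le(\tr B_T/d)^d$.

\subsection{The critical power and the quadratic model}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:floor}]
Let $p=\tr Q$. The matrix $H_nQH_n^\dagger$ has rank at most $r$ and trace at most $gp$. By concavity,
\[
R_n(Q)\le r\log(1+gp/r)\le F\max\{P_c,p\},
\]
so $\ee_n\le F\le g$. For the second claim we may assume $0<p<P_0$. We have $\ee_n(Q)=\sum_i\log(1+\gamma_ip)/(P_c+p)$, where the eigenvalues $\gamma_i\in[0,g]$ of $H_n(Q/p)H_n^\dagger$ do not change when $Q$ is scaled. Moreover,
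\begin{equation}\label{eq:deriv}
\frac d{dp}\,\frac{\log(1+\gamma p)}{P_c+p}=\frac\gamma{(P_c+p)^2}\Big[P_c-\int_0^p\log(1+\gamma s)\,ds\Big],
\end{equation}
which is nonnegative for $\gamma\le g$ and $p\le P_*$. Hence $Q'=(P_0/p)Q$ works.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:model}]
Let $a_k=\ip{A_{n,k}}{Q-Q_n}$. This is a difference of two numbers in $[0,P\|A_{n,k}\|_2]$, which proves the first claim.

Put $\Sigma=I+H_nQ_nH_n^\dagger$, and let $C_k$ be the $k$-th block of $\Sigma^{-1/2}H_n(Q-Q_n)H_n^\dagger\Sigma^{-1/2}$. Then $C_k\succ-I$ has rank at most $m$ and trace $a_k$. We use Jensen's inequality and the bound $\log(1+y)\le y-y^2/(2+2|y|)$ for $y>-1$ to get
\[
R_n(Q)-R_n(Q_n)=\sum_k\log\det(I+C_k)\le\sum_km\log\Big(1+\frac{a_k}m\Big)\le\sum_k\Big(a_k-\frac{\beta_{n,k}}2a_k^2\Big).
\]
It remains to note that $z(Q)[\ee_n(Q)-f_n]=R_n(Q)-R_n(Q_n)-f_n\tr(Q-Q_n)$.
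\end{IEEEproof}

\subsection{Regret with perfect channel state information}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
Both sides of \eqref{eq:upper} scale in the same way with the unit of power, so we keep $P_c+P_0=1$. On $\cQ_0$ we then have $1\le z\le\bar z:=P_c+P$, and $\delta=1-1/\bar z$. Hence
\begin{equation}\label{eq:range}
0\le h(z)/z=(1-z^{-1/2})^2\le\delta^2 .
\end{equation}
Write $z_n=z(Q_n)$, $\Lambda_n=\sum_{i\le n}f_i$ and $\Phi_n=J_{n-1}(Q_n;\mu_n)=\max_{\cQ_0}J_{n-1}(\cdot\,;\mu_n)$.

\emph{Step 1: Reduction to the gaps.}
Since $s_n(Q_n)=0$, we have $e_n\ge0$. By \eqref{eq:range}, raising $\mu_n$ to $\mu_{n+1}$ lowers $J_n$ by at most $e_n$, so $\Phi_n\le\Phi_{n+1}\le\Phi_n+e_n$. As $\Phi_1=0$, it follows that $0\le\Phi_{n+1}\le\sum_{i\le n}e_i$.

For $Q\in\cQ_0$, Lemma~\ref{lem:model} and $\|Q-Q_1\|^2\le2P^2$ give
\[
\sum_{n\le T}[\ee_n(Q)-f_n]\le\frac{S_T(Q)+1}{z(Q)}\le\Phi_{T+1}+\delta^2\mu_{T+1}+1 .
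\]
By Lemma~\ref{lem:floor}, such comparators suffice. Therefore
\begin{equation}\label{eq:gaps}
\reg(T)\le1+2\sum_{n\le T}e_n .
\end{equation}

\emph{Step 2: Splitting a gap.}
The Hessian of $-S_n$ defines the norm
\[
\|\Delta\|_{(n)}^2=P^{-2}\|\Delta\|^2+\sum_{i\le n}\sum_k\beta_{i,k}\ip{A_{i,k}}\Delta^2,
\]
whose dual we denote by $\|\cdot\|_{(n),*}$. As in Dinkelbach's method \cite{Din}, consider
\[
\Psi(Q)=S_{n-1}(Q)-\mu_nh(z(Q))-\Phi_nz(Q).
\]
This function is nonpositive on $\cQ_0$ and vanishes at $Q_n$. Thus
\begin{equation}\label{eq:opt}
\ip{\nabla\Psi(Q_n)}{Q'-Q_n}\le0\qquad\text{for all }Q'\in\cQ_0 .
\end{equation}
Let $Q$ maximize $J_n(\cdot\,;\mu_n)$ over $\cQ_0$, and put $\Delta=Q-Q_n$, $z=z(Q)$ and $u=z_n-z=-\tr\Delta$. Then $ze_n=\Psi(Q)+s_n(Q)$. Expanding around $Q_n$ and using \eqref{eq:opt}, we obtain
\[
ze_n\le\ip{A_n}\Delta+f_nu-\tfrac12\|\Delta\|_{(n)}^2-\mu_nD,
\]
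where
\[
D=h(z)-h(z_n)-h'(z_n)(z-z_n)=\frac{u^2}{\sqrt{z_n}\,(\sqrt z+\sqrt{z_n})^2}.
\]
Since $\ip{A_n}\Delta\le\|A_n\|_{(n),*}^2+\frac14\|\Delta\|_{(n)}^2$ and $z\ge1$, this gives
\begin{equation}\label{eq:split}
e_n\le\ell_n+t_n,\qquad \ell_n=\|A_n\|_{(n),*}^2,\qquad
t_n=\frac1z\Big[f_nu-\tfrac14\|\Delta\|_{(n)}^2-\mu_nD\Big]_+ .
\end{equation}
Note that $t_n\le Pf_n$, and that $t_n=0$ unless $u>0$.

The squared norms split over the $K$ blocks. Apply \eqref{eq:potential} to each block with $a_n=\beta_{n,k}^{1/2}A_{n,k}$, $d=M^2$ and $b=P^{-2}$. Since $\|a_n\|^2\le mg/(2P)$ and $1/\beta_{n,k}\le m+2gP$, we get
\begin{equation}\label{eq:ell}
\sum_{n\le T}\ell_n\le KM^2(m+2gP)\log(1+gPT).
\end{equation}

If $\delta=0$, then always $u=0$, and the theorem follows. If $KM=1$, then $f_n\le\|H_n\|^2\le(1+gP)A_n$. In this case $t_n\le\|f_nI\|_{(n),*}^2\le(1+gP)^2\ell_n$, and the regret is $O(\log T)$. It remains to prove \eqref{eq:upper} for $\delta>0$.

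\emph{Step 3: Curvature in the direction of lower power.}
We claim that, if $u>0$ and $\Lambda_{n-1}>0$, then
\begin{equation}\label{eq:curv}
u^2\le\omega_n\|\Delta\|_{(n)}^2,\qquad\text{where}\quad
\omega_n=\frac{9r(n+5)}{4\Lambda_{n-1}^2}+\frac{9KMP}{\Lambda_{n-1}} .
\end{equation}
To see this, write $\nabla\Psi(Q_n)=Y-\lambda_0I$, with
\[
Y=\sum_{i<n}\sum_kc_{i,k}A_{i,k}-\frac{Q_n-Q_1}{P^2},\qquad
\lambda_0=\Lambda_{n-1}+\mu_nh'(z_n)+\Phi_n\ge\Lambda_{n-1}.
\]
The coefficients $c_{i,k}=1-\beta_{i,k}\ip{A_{i,k}}{Q_n-Q_i}$ lie in $[1/2,3/2]$ by Lemma~\ref{lem:model}.

Let $\lambda$ be the largest eigenvalue of $Y$. It has an eigenvector supported in a single block. In \eqref{eq:opt}, let $Q'$ put power $\tr Q_n$ on this eigenvector. This shows that $\ip Y{Q_n}=\lambda\tr Q_n$. Next, $u>0$ implies $\tr Q_n>P_0$, so we may also take $Q'=(1-\epsilon)Q_n$ for small $\epsilon>0$. This shows that $\lambda\ge\lambda_0\ge\Lambda_{n-1}$.

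Since $\ip YQ\le\lambda\tr Q$, the Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:CS}
\lambda u\le-\ip Y\Delta\le\Big(\sum_{i<n}\sum_k\frac{c_{i,k}^2}{\beta_{i,k}}+\frac{\|Q_n-Q_1\|^2}{P^2}\Big)^{1/2}\|\Delta\|_{(n)} .
\end{equation}
Taking the trace of $Y$ gives $\frac12\sum_{i<n}\tr A_i-1/P\le\tr Y\le KM\lambda$. The quantity in parentheses in \eqref{eq:CS} is thus at most
\[
\frac94\Big(rn+2P\sum_{i<n}\tr A_i\Big)+2\le\frac94rn+9KMP\lambda+11\le\frac94r(n+5)+9KMP\lambda .
\]
Squaring \eqref{eq:CS}, dividing by $\lambda^2$ and using $\lambda\ge\Lambda_{n-1}$ proves \eqref{eq:curv}.

\emph{Step 4: Two bounds on $t_n$.}
Let $\Lambda_{n-1}>0$. Inserting \eqref{eq:curv} in \eqref{eq:split} and maximizing over $u$ gives
\begin{equation}\label{eq:t1}
t_n\le f_n^2\omega_n .
\end{equation}
Now fix a level $\bar\mu\ge8F\sqrt{\bar z}$, and suppose that $\mu_n\ge\bar\mu$ and $t_n>0$. Then $u>0$, so $D\ge u^2/(4z_n^{3/2})$. Positivity of $t_n$ forces $u<4Fz_n^{3/2}/\bar\mu\le z_n/2$, and hence $1/z\le2/z_n$. Maximizing over $u$ again, and using $x+y\ge x^{1/3}y^{2/3}$, we find
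\begin{equation}\label{eq:t2}
t_n\le\frac{2f_n^2}{z_n/\omega_n+\bar\mu z_n^{-1/2}}\le2f_n^2\,\omega_n^{1/3}\bar\mu^{-2/3}.
\end{equation}

\emph{Step 5: Summation.}
Let $n_1$ be the last $n\le T$ with $\mu_n<\bar\mu$. Then $\sum_{n<n_1}e_n=\delta^2\mu_{n_1}\le\delta^2\bar\mu$ and $t_{n_1}\le PF$. The frames with $\Lambda_{n-1}<2F$ contribute at most $3PF$ to $\sum t_n$.

Consider the remaining frames, for which $n>n_1$ and $\Lambda_{n-1}\ge2F$. The map $\omega\mapsto\min\{\omega,\omega^{1/3}\bar\mu^{-2/3}\}$ is nondecreasing and $1$-Lipschitz. So, with $B=\frac94r(T+5)$, the bounds \eqref{eq:t1} and \eqref{eq:t2} give
\[
t_n\le2Ff_n\psi(\Lambda_{n-1}),\qquad
\psi(x)=\min\Big\{\frac B{x^2},\Big(\frac B{x^2\bar\mu^2}\Big)^{1/3}\Big\}+\frac{9KMP}x .
\]
The intervals $[\Lambda_{n-1}-F,\Lambda_n-F]$ have length $f_n$, do not overlap, and lie in $[F,\Lambda_{n-1}]$. As $\psi$ is decreasing, these frames contribute at most
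\[
2F\int_F^{TF}\psi(x)\,dx\le8F\sqrt{B/\bar\mu}+18KMPF\log T,
\]
where the minimum was integrated over $(0,\infty)$ by splitting at $x=\sqrt{B\bar\mu}$.

Choose $\bar\mu=8F\sqrt{\bar z}+(6F/\delta^2)^{2/3}(r(T+5))^{1/3}$. Since $\delta^2\sqrt{\bar z}\le\bar z-1\le P$, collecting terms yields
\[
\sum_{n\le T}e_n\le3\cdot6^{2/3}\,\Gamma\,(T+5)^{1/3}+12PF+18KMPF\log T+\sum_{n\le T}\ell_n .
\]
Finally, $3\cdot6^{2/3}<10$, $(T+5)^{1/3}\le T^{1/3}+2$, $F\le g$ and $\Gamma\le r+\delta F\le Km+gP$. Together with \eqref{eq:gaps} and \eqref{eq:ell}, this proves \eqref{eq:upper}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:fair}]
The uniform profile $PI/(KM)$ has rate at least
\[
\log\Big(1+\frac{P\|H_i\|^2}{KM}\Big)\ge\frac{P\|H_i\|^2}{KM(1+gP)}
\]
in frame $i$, so its cumulative efficiency grows linearly. By \eqref{eq:upper}, so does $\Lambda_n$. Hence $\omega_n=O(1/n)$ for large $n$, and \eqref{eq:t1} gives $\sum_{n\le T}t_n=O(\log T)$. Now apply \eqref{eq:gaps}, \eqref{eq:split} and \eqref{eq:ell}.
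\end{IEEEproof}

\subsection{Lower bounds}

As is standard (see e.g.\ \cite{AABR}), we bound $\reg^*(T)$ from below by drawing the channels at random. Let $\mathcal S$ be a subset of the $KM$ transmit coordinates, with at most $m$ on each subcarrier. For $\gamma\le g$, there is an admissible $H$ such that $H^\dagger H$ is $\gamma$ times the coordinate projection onto $\mathcal S$. We say that this channel has \emph{gain $\gamma$ on $\mathcal S$}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:minimax}]
The upper bounds follow from Theorem~\ref{thm:upper}. Part~3 follows from Lemma~\ref{lem:floor}, since full power is then optimal in every frame.

\emph{Part 1: The construction.}
If $r\ge2$, fix an integer $1\le j\le r/2$. Take $m$ coordinates on each subcarrier, and split them into sets $\mathcal S$ and $\mathcal W$ of sizes $j$ and $j'=r-j$. If $r=1$, let $\mathcal S$ and $\mathcal W$ be distinct singletons, so that $j=j'=1$. In both cases $j'\ge r/2$.

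By \eqref{eq:deriv}, the maximum
\[
\lambda=\max_{p\ge0}\frac{j\log(1+gp/j)}{P_c+p}
\]
is attained at the solution $p_j$ of $\int_0^{p_j}\log(1+gs/j)\,ds=P_c$. We will choose $j$ so that $p_j<P$. Put $z_0=P_c+p_j$ and $\delta_j=(P-p_j)/(P_c+P)$.

Independently in each frame, let the channel have gain $g$ on $\mathcal S$ with probability $\alpha$, and gain $\varepsilon=\alpha\lambda/(1-\alpha)$ on $\mathcal W$ otherwise. We will have $\alpha\to0$, so these channels are admissible for large $T$. If $Q$ puts total power $p$ on $\mathcal S$ and $q$ on $\mathcal W$, its expected rate is at most
\[
\alpha j\log(1+gp/j)+(1-\alpha)\varepsilon q\le\alpha\lambda(P_c+p+q)\le\alpha\lambda\,z(Q).
\]
Hence every causal policy collects at most $\alpha\lambda T$ in expectation.

Let $\alpha T+\xi$ be the number of strong frames, so that $\ex\xi=0$. The profile that spreads $p_j$ evenly on $\mathcal S$ collects $\alpha\lambda T+\lambda\xi$. For a second profile, let $\theta=\delta_j/2$, and add power $q=z_0\theta/(1-\theta)$ spread evenly on $\mathcal W$. This is feasible because $z_0/(1-\theta)\le P_c+P$. Using $j'\log(1+\varepsilon q/j')\ge\varepsilon q-\varepsilon^2q^2/(2j')$ and $\theta\le1/2$, we see that it collects at least
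\[
(1-\theta)(\alpha\lambda T+\lambda\xi)+\theta(\alpha\lambda T-\varepsilon\xi)-T\varepsilon^2z_0\theta^2/j' .
\]
Choosing the first profile when $\xi\ge0$ and the second otherwise gives
\[
\reg^*(T)\ge\theta\lambda\,\ex[(-\xi)_+]-T\varepsilon^2z_0\theta^2/j' .
\]
Take $\alpha=\frac14\big(j'/(\lambda z_0\theta)\big)^{2/3}T^{-1/3}$. Then $\xi/\sqrt{\alpha T}$ is bounded in $L^2$ and converges in law to a standard Gaussian, so $\ex[(-\xi)_+]\sim\sqrt{\alpha T/(2\pi)}$. Consequently,
\begin{equation}\label{eq:lower}
\liminf_{T\to\infty}\frac{\reg^*(T)}{T^{1/3}}
\ge\Big(\frac1{\sqrt{8\pi}}-\frac1{16}\Big)\Big(\frac{j'\theta^2\lambda^2}{z_0}\Big)^{1/3}
\ge\frac1{16}\Big(\frac{r\delta_j^2\lambda^2}{z_0}\Big)^{1/3}.
\end{equation}

\emph{Part 1: The choice of $j$.}
Use units in which $P_c=1$, and let $\rho=\min\{1,P\}$. Fix $b=b(\rho)\ge1$ such that $\int_0^{\rho/2}\log(1+bs)\,ds\ge1$, and take
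\[
j=\max\{1,\lfloor\min\{r/2,g/b\}\rfloor\}.
\]
If $j=1$, then $p_j=P_*=P_0$. If $j\ge2$, then $g/j\ge b$, so $p_j\le\rho/2$. In both cases $p_j<P$, $\delta_j\ge\delta/2$ and $z_0\le\frac32(1+P_0)$.

The function $\phi(x)=x\log(1+g/x)$ is increasing and concave, with $\phi(0^+)=0$ and $\phi(r)=F\le g$. Testing $p=1$ in the definition of $\lambda$, and using $j\ge\frac12\min\{r/2,g/b\}$, we get
\[
\lambda\ge\frac{\phi(j)}2\ge\frac14\min\{\phi(r/2),\phi(g/b)\}\ge\frac14\min\Big\{\frac F2,\frac{g\log2}b\Big\}\ge\frac F{8b}.
\]
Thus \eqref{eq:lower} proves Part~1 with $c=(384\,b^2)^{-1/3}/16$.

\emph{Part 2.}
We use the usual Bayesian argument for logarithmic lower bounds (cf.\ \cite{Vovk}). Given two admissible channels with efficiency functions $\varphi_0$ and $\varphi_1$, let $v(\alpha)=\max_{\cQ}[(1-\alpha)\varphi_0+\alpha\varphi_1]$. We first choose the channels so that $v''\ge c_0>0$ on a nondegenerate compact interval $\mathcal I\subset(0,1)$.

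If $KM\ge2$ and $P\le P_*$, take gain $g$ on the first coordinate and gain $g$ on the second. Full power is optimal by Lemma~\ref{lem:floor}. For $\alpha$ near $1/2$, water-filling gives
\[
v(\alpha)=\frac{\log(2+gP)+\alpha\log\alpha+(1-\alpha)\log(1-\alpha)}{P_c+P},
\]
which has the required property.

If $KM=1$ and $P>P_*$, take gains $g$ and $g'<g$. By \eqref{eq:deriv}, their optimal powers are distinct, and both lie in $(0,P)$ when $g'$ is close to $g$. Let $N_\alpha(p)=(P_c+p)^2[(1-\alpha)\varphi_0'(p)+\alpha\varphi_1'(p)]$. Its derivative $N_\alpha'$ is $P_c+p$ times the second derivative of the mean rate, so it is negative. For $0<\alpha<1$, the optimal power is the root of $N_\alpha$. It lies strictly between the roots of $N_0$ and $N_1$, where these two functions have opposite signs. Implicit differentiation at this root gives
\[
v''(\alpha)=\frac{(N_1-N_0)^2}{(P_c+p)^2\,|N_\alpha'|}>0,
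\]
and $v''$ is continuous, as required.

Now draw $\alpha$ from a smooth density on $\mathcal I$ that vanishes at the endpoints and has finite Fisher information $I_0$. Given $\alpha$, use the channel of $\varphi_1$ with probability $\alpha$ and that of $\varphi_0$ otherwise, independently in each frame. Let $\alpha_n$ be the posterior mean after $n$ frames. The van Trees inequality \cite{GL} states that any estimator based on these $n$ Bernoulli samples, and in particular $\alpha_n$, satisfies
\[
\ex(\alpha-\alpha_n)^2\ge\big(I_0+n\,\ex[1/(\alpha(1-\alpha))]\big)^{-1}.
\]
A policy collects at most $\ex\,v(\alpha_n)$ in expectation in frame $n+1$. The best fixed profile collects at least $T\,\ex\,v(\alpha)$ in total. Since $\ex[v'(\alpha_n)(\alpha-\alpha_n)]=0$, we conclude that
\[
\reg^*(T)\ge\sum_{n=0}^{T-1}\ex[v(\alpha)-v(\alpha_n)]\ge\frac{c_0}2\sum_{n=0}^{T-1}\ex(\alpha-\alpha_n)^2=\Omega(\log T).
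\]
\end{IEEEproof}

\subsection{The case of noisy feedback}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:noise}]
A direct calculation gives $(P_c+1)[V_n-\ip{V_n}{Q_n}I/z(Q_n)]=A_n-f_nI$. Hence $\hat G_n=G_n+U_n$, where $G_n=e^{\eta\tr Q_n}(A_n-f_nI)$ is bounded and the $U_n$ are martingale differences with $\ex\|U_n\|^2=O(\sigma^2)$.

\emph{The effect of the tilt.}
Fix $Q\in\cQ$, and put
\[
\Delta_n=Q-Q_n,\quad\tau_n=\tr\Delta_n,\quad a_n=\ip{A_n}{\Delta_n},\quad w_n=a_n-f_n\tau_n,\quad\theta_n=e^{-\eta\tau_n}.
\]
Since $|\tau_n|\le1$ and $\eta\le1$, we have $|1-\theta_n|\le2\eta$ and $(1-\theta_n)\tau_n\ge\eta\tau_n^2/2$. By Lemma~\ref{lem:model} and the Cauchy--Schwarz inequality over $k$,
\begin{align}
z(Q)[\ee_n(Q)-f_n]&\le w_n-\beta a_n^2\notag\\
&=\theta_nw_n+(1-\theta_n)a_n-(1-\theta_n)f_n\tau_n-\beta a_n^2\notag\\
&\le\theta_nw_n+\frac{2\eta^2}\beta-\frac\beta2a_n^2-\frac\eta2f_n\tau_n^2\notag\\
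&\le\theta_nw_n+\frac{2\eta^2}\beta-8\kappa\eta w_n^2 .\label{eq:tilt}
\end{align}
The last step uses $w_n^2\le2a_n^2+2Ff_n\tau_n^2$. Moreover, $\theta_nw_n=e^{-\eta\tr Q}\ip{G_n}{\Delta_n}$, and the prefactor does not depend on $n$.

\emph{The upper bound.}
Let $|\cdot|_{n,*}$ be the dual of $|\cdot|_n$. The optimality condition in \eqref{eq:TNS} gives
\[
2\ip{\hat G_n}{\Delta_n}\le|\Delta_n|_n^2-|\Delta_{n+1}|_n^2+|\hat G_n|_{n,*}^2 .
\]
Summing over $n$ and applying \eqref{eq:potential}, we obtain
\[
\sum_n\ip{\hat G_n}{\Delta_n}\le\frac1\eta+\frac{\kappa\eta}2\sum_n\ip{\hat G_n}{\Delta_n}^2+\frac{KM^2}{2\kappa\eta}\log\Big(1+\kappa\eta^2\sum_n\|\hat G_n\|^2\Big).
\]
Since $\ip{\hat G_n}{\Delta_n}^2\le16w_n^2+4\|U_n\|^2$, it follows that $\sum_n\ip{G_n}{\Delta_n}\le8\kappa\eta\sum_nw_n^2+\Xi$, where
\[
\Xi=\frac1\eta+\frac{KM^2}{2\kappa\eta}\log\Big(1+\kappa\eta^2\sum_n\|\hat G_n\|^2\Big)+2\kappa\eta\sum_n\|U_n\|^2+\Big\|\sum_nU_n\Big\|+\Big|\sum_n\ip{U_n}{Q_n}\Big| .
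\]
This bound is nonnegative and $0<e^{-\eta\tr Q}\le1$, so it also holds for $\sum_n\theta_nw_n$. As $\Xi$ does not depend on $Q$, summing \eqref{eq:tilt} gives $P_c\reg(T)\le\Xi+2\eta^2T/\beta$. By Jensen's inequality and the orthogonality of martingale differences,
\[
\ex[\reg(T)]=O\big(\eta^{-1}\log(2+\eta^2T)+\eta^2T+\eta\sigma^2T+\sigma\sqrt T\big).
\]
Our choice of $\eta$ ensures that $\eta^2T\le T^{1/3}\log^{2/3}T$ and $\eta\sigma^2T\le\sigma\sqrt{TL}$. If $\eta=(T^{-1}\log T)^{1/3}$, the first term is $O(T^{1/3}\log^{2/3}T)$. Otherwise it equals $\sigma\sqrt{T/L}\,\log(2+L/\sigma^2)=O(\sigma\sqrt{TL})$.

\emph{The lower bound.}
The term $T^{1/3}$ comes from Theorem~\ref{thm:minimax}. For the other term, consider two static environments $i=1,2$, with gain $\varepsilon\le\min\{g,1/2\}$ on coordinate $i$. In both, let the noise be i.i.d.\ isotropic Gaussian with total variance $\sigma^2$.

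Since $\|V_n\|=O(\varepsilon)$, the chain rule bounds the Kullback--Leibler divergence between the two observed histories by $O(T\varepsilon^2/\sigma^2)$. Take $\varepsilon=c_1\sigma/\sqrt T$ with $c_1$ small enough. By Pinsker's inequality, their total variation distance is then at most $1/2$.

Let $\rho_i(Q)\ge0$ be the regret per frame of $Q$ in environment $i$. Comparing with full power on coordinate $i$, we have for every $Q\in\cQ$
\[
\rho_1(Q)+\rho_2(Q)\ge\frac{2\log(1+\varepsilon)-\varepsilon}{P_c+1}\ge\frac\varepsilon{2(P_c+1)} .
\]
The two expected regrets therefore sum to at least $T\varepsilon/(4(P_c+1))=\Omega(\sigma\sqrt T)$.
\end{IEEEproof}

\end{document}
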